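\documentclass{amsart}
\usepackage[round,authoryear]{natbib}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\norm}{Norm}
\DeclareMathOperator{\ord}{ord}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mP}{\mathfrak{P}}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}
\newtheorem*{conj}{Descent Conjecture}
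\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\title[A Frey motive of rank four]{A Frey motive of rank four\\
and the generalized Fermat equation $x^{2\ell}+y^{2m}=z^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p \ge 5$ be any prime. To a non-trivial primitive solution of
$x^{2\ell}+y^2=z^p$ with $x$ even we attach a hypergeometric motive of rank
four. We show that reduction modulo $\ell$ destroys half of its monodromy
at $2$, although the Frey curve retains all of its own. We deduce that, if the
prime $\ell$ is large in terms of $p$, such a solution produces a Galois
representation of dimension $2$ or $4$ which is potentially automorphic but not
automorphic. Thus non-solvable descent, a conjectural case of Langlands
functoriality, implies for every $p$ that $x^{2\ell}+y^{2m}=z^p$ has no
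non-trivial primitive solutions for large primes $\ell$, $m$.
\end{abstract}
\maketitle

\section{Introduction}

An integer solution $(x,y,z)$ of a generalized Fermat equation is
\textbf{non-trivial} if $xyz \ne 0$ and \textbf{primitive} if $\gcd(x,y,z)=1$.
We are concerned with
\begin{equation}\label{eqn:main}
x^{2\ell}+y^{2m}=z^p ,
\end{equation}
one of the few such equations for which there are results with two exponents
varying independently. It is expected to have no non-trivial primitive
solutions for $\ell$, $m \ge 2$ and $p \ge 3$. \citet{Bennett} proved this for
$p=5$ and $\ell=m$. \citet{AS} proved it for all odd primes $p \le 13$, apart
from the case where $p=13$ and $\ell$ or $m$ is $7$. That case was settled by
\citet{BCDDF}, and \citet{MJ} went on to treat $p=17$.

For $p \ge 5$ these results depend on computing spaces of modular forms, one
$p$ at a time. For general $p$, \citet[Theorem 3]{AS} exclude large $\ell$ and
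$m$ provided that there are no elliptic curves with certain conductors and
$2$-torsion over $K=\Q(\zeta_p)^+$, or over its subfield $K'$ of index $2$.
Such curves sometimes exist. If $p=257$ then the unit
$\varepsilon=16+\sqrt{257}$ satisfies $\varepsilon^2-1=32\varepsilon$, so
$Y^2=X(X-1)(X-\varepsilon^2)$ has conductor $2\OO_K$. This curve and its twist
by $K/K'$ violate the two hypotheses of that theorem.

In this paper we remove all hypotheses on $p$. We have not been able to do so
unconditionally: the Diophantine conclusion rests on the following standard
conjecture. The terminology is that of \citet{BLGGT}, and is recalled in
Section~\ref{sec:lifting}.

\begin{conj}
Let $F$ be a CM field and $n=2$ or $4$. Every potentially automorphic polarized
representation $G_F \rightarrow \GL_n(\ov{\Q}_\ell)$ is automorphic.
\end{conj}

This is a special case of the Fontaine--Mazur--Langlands conjecture, and it is
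what functoriality predicts for the image of base change. It is known for
irreducible representations that become automorphic over a solvable Galois
extension.

\begin{thm}\label{thm:1}
Assume the Descent Conjecture, and let $p \ge 5$ be prime. There is a constant
$C_p$ such that, for every prime $\ell>C_p$, the equation
\begin{equation}\label{eqn:one}
x^{2\ell}+y^2=z^p
\end{equation}
has no non-trivial primitive solution with $x$ even. In particular
\eqref{eqn:main} has no non-trivial primitive solution for primes $\ell$,
$m>C_p$.
\end{thm}

\begin{cor}\label{cor:finite}
Assume the Descent Conjecture, and let $p \ge 5$ be prime. As $\ell$ and $m$
range over all integers $\ge 2$, the non-trivial primitive solutions of
\eqref{eqn:main} give only finitely many triples $(x^\ell,y^m,z)$.
\end{cor}

The factorization argument of Anni and Siksek (Section~\ref{sec:descent})
reduces Theorem~\ref{thm:1} to the following theorem, which is unconditional
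and is the main result of the paper. It plays the part that Ribet's theorem
played for Fermat's Last Theorem.

\begin{thm}\label{thm:2}
Let $K$ be a totally real field and $S$ a finite set of rational primes
containing $2$. There are a CM field $F$ and a constant $C_{K,S}$ with the
following property. Let $\ell>C_{K,S}$ be prime, and suppose
$\mu \in K\setminus\{0,1\}$ satisfies
\begin{enumerate}
\item[(a)] for every prime $\fq$ of $K$ not above $S$, we have
$\ell \mid \ord_\fq(\mu)$, and $2\ell \mid \ord_\fq(1-\mu)$ whenever
$\ord_\fq(1-\mu)>0$;
\item[(b)] for every prime $\fq \mid 2$ of $K$, the integer
$\ord_\fq((1-\mu)/4)$ is a positive multiple of $\ell$.
\end{enumerate}
Then there is a polarized representation
$r : G_F \rightarrow \GL_n(\ov{\Q}_\ell)$, with $n=2$ or $4$, which is
potentially automorphic and is not automorphic.
\end{thm}

The difficulty lies in the number $4$ in (b). At a prime above $2$, the Frey
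curve with Legendre parameter $\mu$ has a Tate parameter of the same size as
$((1-\mu)/16)^2$. If (b) held with $16$ in place of $4$, then level lowering
would remove this prime, and the bound for Hecke eigenvalues would bound
$\ell$. As it is, the prime remains in the level, and one has to examine the
newforms individually.

We shall change the constant instead. Put $t=-(1-\mu)^2/4\mu$, and consider the
motive of rank four that belongs to the series
\[
{}_4F_3\left(\tfrac12,\tfrac12,\tfrac34,\tfrac34;\,1,1,1;\,1/t\right).
\]
After a quadratic twist, its mod $\ell$ representation $\ov\rho$ has bounded
conductor and distinct weights (Section~\ref{sec:motive}). The heart of the
paper is Section~\ref{sec:two}. There we show that, locally at $2$, the
representation $\ov\rho$ is a twist of the sum of the $\ell$-torsion modules of
the Legendre curves with parameters $4t$ and $t/4$. The first of these is
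unramified, precisely because of (b). A minimally ramified lift of $\ov\rho$
therefore has too little monodromy at $2$ to come from a fixed finite set of
automorphic representations (Section~\ref{sec:lifting}). No analogue of Merel's
theorem is available to show that $\ov\rho$ is irreducible, so we also have to
deal with its possible constituents (Sections~\ref{sec:constituents}
and~\ref{sec:proof2}).

The use of hypergeometric families as Frey objects is due to \citet{Darmon};
for recent developments see \citet{GP}. The families in those papers have rank
two. Conditional results on Fermat equations that rest on modularity
conjectures were given by \citet{SS}. The construction of lifts from potential
automorphy originates with \citet{KW}, and the tensor product used in
Section~\ref{sec:proof2} follows an idea of \citet{Calegari}.

\section{The Descent}\label{sec:descent}

The argument of this section is that of \citet[Sections 3 and 4]{AS}. Let
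$p \ge 5$ be prime, let $\zeta$ be a primitive $p$-th root of unity, and put
$\theta_j=\zeta^j+\zeta^{-j}$ for $1 \le j \le (p-1)/2$.

\begin{lem}\label{lem:descent}
Let $\ell$ be prime, and suppose \eqref{eqn:one} has a non-trivial primitive
solution with $x$ even. Then there is a $\mu$ satisfying (a) and (b) of
Theorem~\ref{thm:2}, with $K=\Q(\theta_1)$ and $S=\{2,p\}$.
\end{lem}
\begin{proof}
The Gaussian integers $x^\ell \pm yi$ are coprime. Hence
$x^\ell+yi=(a+bi)^p$ with $a$, $b$ coprime integers of opposite parity. Taking
real parts gives
\[
x^\ell=a\prod_{j=1}^{(p-1)/2}\beta_j, \qquad
\beta_j=(\theta_j+2)a^2+(\theta_j-2)b^2 .
\]
The $\theta_j+2$ are units, while $\theta_j-2$ and $\theta_j-\theta_k$ (for
$j \ne k$) generate the prime $\fp$ of $K$ above $p$
\citep[Lemma 3.1]{AS}. So the $\beta_j$ are coprime to $2$. Moreover
\[
(\theta_k-2)\beta_j-(\theta_j-2)\beta_k=4(\theta_k-\theta_j)a^2 .
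\]
It follows that $a$ and the $\beta_j$ are pairwise coprime away from $\fp$.
Their valuations away from $\fp$ are therefore multiples of $\ell$, and $a$ is
even. The lemma holds with
\[
\mu=\frac{(\theta_1-2)\beta_2}{(\theta_2-2)\beta_1}, \qquad
1-\mu=\frac{4(\theta_2-\theta_1)a^2}{(\theta_2-2)\beta_1}. \qedhere
\]
\end{proof}

\section{The Frey Curve}\label{sec:curve}

Until the end of Section~\ref{sec:proof2}, we let $K$, $S$, $\ell$, $\mu$ be as
in Theorem~\ref{thm:2}. Enlarging $S$ preserves (a) and (b), so we may suppose
that the ring of $S$-integers of $K$ is a principal ideal domain. We always
suppose that $\ell$ is \textbf{large}, meaning larger than a constant that
depends only on $K$, $S$ and auxiliary choices made independently of $\ell$
and $\mu$.

We need the Frey curve for one purpose only. Fix a prime $\fq_0$ of $K$ that
does not lie above $S$.

\begin{lem}\label{lem:good}
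Both $\mu$ and $1-\mu$ are units at $\fq_0$.
\end{lem}
\begin{proof}
Write $\mu=u_2/u_1$ with $u_1$, $u_2$ coprime $S$-integers, and let $E$ be the
curve $Y^2=X(X-u_1)(X-u_2)$. Outside $S$ it is semistable, and by (a) the
valuations of its minimal discriminant there are multiples of $\ell$. Its
conductor exponents above $S$ are bounded in terms of $K$.

Only finitely many $j$-invariants in $K$ belong to non-modular curves
\citep{FLS}. By (b), the valuation of $j(E)$ at a prime above $2$ tends to
$-\infty$ with $\ell$, so $E$ is modular. The representation
$\ov\rho_{E,\ell}$ is irreducible by \citet[Theorem 2]{FSirred}, applied over
the Galois closure of $K$. By level lowering \citep[Section 2.3]{FS}, it arises
from a Hilbert newform $\ff$ of parallel weight $2$ whose level is bounded and
supported above $S$. There are finitely many such $\ff$.

If the lemma fails then $E$ has multiplicative reduction at $\fq_0$, and $\ell$
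divides the norm of $a_{\fq_0}(\ff)^2-(\norm(\fq_0)+1)^2$. This number is
non-zero because $\ff$ is cuspidal, and so $\ell$ is bounded.
\end{proof}

\section{The Frey Motive}\label{sec:motive}

Fix an isomorphism $\ov{\Q}_\ell \cong \mathbb{C}$. Let $\OO=\Z_\ell[i]$ be the
subring of $\ov{\Q}_\ell$ generated by $i$ over $\Z_\ell$, and let $k$ be its
residue field. A bar denotes reduction modulo the maximal ideal. Frobenius
elements are geometric. We write $\epsilon$ for the cyclotomic character, and
give $\epsilon^{-1}$ Hodge--Tate weight $1$.

Let $f$ be a function on a scheme over $\Z[i,1/2\ell]$. On the locus where $f$
is invertible, the Kummer covering $g^4=f$ and the inclusion
$\langle i\rangle \subset \OO^\times$ define a lisse $\OO$-sheaf of rank one.
We denote its extension by zero by $[f]$. Let
$\mathrm{mult}:\Gm^4 \rightarrow \Gm$ be the product map, and put
\begin{equation}\label{eqn:H}
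f=(1-x_1)^2(1-x_2)^2\,x_3(1-x_3)\,x_4(1-x_4), \qquad
\cH=R^3\mathrm{mult}_!\,[f].
\end{equation}
Up to a constant twist, this is Katz's hypergeometric sheaf with characters
$1,1,\eta,\eta$ at $0$ and $\eta^2,\eta^2,\eta^2,\eta^2$ at $\infty$, where
$\eta$ has order $4$. The two lists are disjoint, so the following is a special
case of \citet[Theorem 8.4.2 and Section 8.17]{Katz}.

\begin{prop}[Katz]\label{prop:Katz}
The sheaf $\cH$ is lisse on $\PP^1\setminus\{0,1,\infty\}$ over
$\Z[i,1/2\ell]$. On that scheme, after inverting $\ell$ in the coefficients:
\begin{enumerate}
\item[(i)] $R^j\mathrm{mult}_![f]=0$ for $j \ne 3$, and the map
$\cH \rightarrow R^3\mathrm{mult}_*[f]$ is an isomorphism;
\item[(ii)] $\cH$ has rank $4$ and is pure of weight $3$;
\item[(iii)] the monodromy at $0$ has two Jordan blocks of size $2$, whose
eigenvalues are $1$ and a primitive fourth root of unity; the monodromy at $1$
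is a reflection of order $2$; and the monodromy at $\infty$ is a single Jordan
block with eigenvalue $-1$.
\end{enumerate}
\end{prop}

The corresponding Betti cohomology groups are finitely generated over $\Z[i]$
and do not depend on $\ell$. As $\ell$ is large, (i) holds integrally, the
stalks of $\cH$ are free, and their formation commutes with reduction to $k$.

Let $\phi$ be the quadratic map
\[
\phi(\xi)=-\frac{(1-\xi)^2}{4\xi}, \qquad 1-\phi(\xi)=\frac{(1+\xi)^2}{4\xi},
\]
and let $\cV=\phi^*\cH\otimes[\xi^2]$. By (iii) its monodromy at $\xi=-1$ is
trivial, so $\cV$ extends to a lisse sheaf on $\PP^1\setminus\{0,1,\infty\}$
over $\Z[i,1/2\ell]$. Write $T_b$ for its monodromy at a point $b$. Then
\begin{equation}\label{eqn:mon}
\text{$T_0$ and $T_\infty$ are unipotent with one Jordan block, and $T_1^2$ is
unipotent.}
\end{equation}
By (b) we have $\mu \ne -1$. We put $t=\phi(\mu)$, and let
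\[
\rho : G_{K(i)} \rightarrow \GL_4(\OO)
\]
be the action on the stalk of $\cV$ at $\xi=\mu$.

Let $Z_\xi$ be the smooth affine threefold
\[
g^4=\xi^2 f \ne 0, \qquad x_1x_2x_3x_4=\phi(\xi).
\]
Then $\cV$ is one of the two eigenspaces of $H^3_c(Z_\xi,\OO)$ on which
$g \mapsto ig$ acts with order $4$. Each of these eigenspaces has Hodge numbers
$(1,1,1,1)$. Indeed $\log T_0$ is an endomorphism of type $(-1,-1)$ of the limit
mixed Hodge structure, and its cube is non-zero on each eigenspace.

\begin{lem}\label{lem:pairing}
Let $c \in G_K$ be a complex conjugation. The space of $\rho$ carries a perfect
symmetric pairing such that
$\langle \rho(\gamma)u,\rho(c\gamma c)u'\rangle
=\epsilon^{-3}(\gamma)\langle u,u'\rangle$ for all $\gamma \in G_{K(i)}$.
\end{lem}
\begin{proof}
The variety $Z_\mu$ is defined over $K$, and $c$ exchanges the two eigenspaces.
By Proposition~\ref{prop:Katz}(i) and Poincar\'e duality, the cup product pairs
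them perfectly into $H^6_c=\OO(-3)$. Put $\langle u,u'\rangle=u\cup cu'$. This
is symmetric, because the cup product in degree $3$ is alternating and $c$ acts
on $\OO(-3)$ by $-1$.
\end{proof}

\begin{lem}\label{lem:tame}
Let $\fq \nmid 2\ell$ be a prime of $K(i)$.
\begin{enumerate}
\item[(i)] Inertia at $\fq$ acts tamely on $\ov\rho$, with eigenvalues $\pm1$.
It acts trivially if $\fq$ is not above $S$.
\item[(ii)] If $\fq \mid \fq_0$, the eigenvalues of $\rho(\Frob_\fq)$ are
algebraic, have absolute value $\norm(\fq)^{3/2}$, and lie in a finite set that
is independent of $\ell$ and $\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\mu$ does not reduce to $0$, $1$ or $\infty$ modulo $\fq$, then $\rho$ is
unramified at $\fq$. Suppose $\mu$ meets $b \in \{0,1,\infty\}$ with
multiplicity $n$. By Abhyankar's lemma, inertia acts through its tame quotient,
and a generator acts by a conjugate of $T_b^n$. Now (i) follows from
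\eqref{eqn:mon} and (a), since a unipotent element of $\GL_4(k)$ has order
dividing $\ell$.

In (ii), Lemma~\ref{lem:good} shows that the eigenvalues are those of $\cV$ at
one of the finitely many points of $\PP^1\setminus\{0,1,\infty\}$ over
$\F_\fq$. Away from $\xi=-1$ they are independent of $\ell$ by the trace
formula, and have weight $3$ by Proposition~\ref{prop:Katz}. Both properties
extend to $\xi=-1$, by \citet[Th\'eor\`eme 9.8]{Deligne73} and
\citet[1.8.10]{Deligne80}.
\end{proof}

We turn to the primes above $\ell$, which are unramified over $\Q$. A
Fontaine--Laffaille representation has a multiset of weights for each embedding
$\tau$ of the ground field into $\ov{\Q}_\ell$. All weights in this paper are
bounded independently of $\ell$. Thus we may freely form subquotients, duals
and tensor products, and the weights behave in the expected way. The next lemma
is the analogue of the finiteness at $\ell$ of the torsion of a Frey curve.

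\begin{lem}\label{lem:FL}
At every prime above $\ell$, the representation $\ov\rho$ is
Fontaine--Laffaille, with weights $\{0,1,2,3\}$ at each embedding.
\end{lem}
\begin{proof}
By resolution of singularities and semistable reduction \citep{KKMS}, there are
a finite covering of curves $B \rightarrow \PP^1$ over a number field, and a
projective semistable family $\pi$ over $B$, whose generic fibre is a smooth
compactification of $Z_\xi$. Choose a finite set $\Delta \subset \PP^1$
containing $0$, $\pm1$, $\infty$, outside which the covering is \'etale and
$\pi$ is a smooth compactification of the family $Z_\xi$. These choices do not
depend on $\ell$. As $\ell$ is large, they have good reduction over the ring of
integers $W$ of an unramified extension of our completion of $K(i)$. The
assertion may be checked over an unramified extension, so we enlarge $W$ when
convenient.

By \citet[Sections II and VI]{Faltings}, the local system $R^3\pi_*\Z_\ell$ is
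attached to a logarithmic Fontaine--Faltings module on $B$ with weights in
$[0,3]$. The functor from such modules to local systems is fully faithful, and
its image is closed under subquotients. As $\cV$ is pure of weight $3$, its
pull-back to $B$ injects into $R^3\pi_*\OO$. It is therefore attached to such a
module $\cM$. By functoriality of the comparison isomorphism, $\cM[1/\ell]$ is
the canonical extension of the de Rham realization of $\cV$. So $\cM$ has
weights $\{0,1,2,3\}$, and the residues of its connection vanish except above
$0$, $1$, $\infty$.

If $\mu$ does not meet $\Delta$ modulo $\ell$, it lifts to a $W$-point of $B$
away from the boundary, and we take the fibre of $\cM$ there. Otherwise $\mu$
meets a point $b \in \Delta$. Choose a local parameter $s$ at $b$ and write
$s(\mu)=u\ell^n$ with $u \in W^\times$. If $\mu=b$, which can happen only for
$b \ne 0,1,\infty$, take $u=n=1$ instead. Let $e$ be the ramification index of
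a point of $B$ above $b$, and pull back along
\[
s=uy^n, \qquad y=y_1^e .
\]
The map from the formal $y_1$-disc lifts to $B$, and the lift multiplies the
residue of $\cM$ by $n$. Either that residue is zero, or $b \in \{0,1,\infty\}$
and $\ell \mid n$ by (a). Thus the pull-back of $\ov{\cM}$ has no pole at
$y_1=0$: it is a Fontaine--Faltings module without logarithmic structure.

By (a) and \eqref{eqn:mon} we have $\ov{T}_b^{\,n}=1$, so $\ov{\cV}$ already
extends across $y=0$ on the $y$-disc. By full faithfulness, the $e$-th roots of
unity act on the pull-back of $\ov{\cM}$, and act trivially on its fibre at
$y_1=0$. As $\ell \nmid e$, the module descends to the $y$-disc, along with its
filtration, connection and Frobenius. Its fibre at $y=\ell$ (or at $y=0$ if
$\mu=b$) is a Fontaine--Laffaille module with the required weights, and the
associated representation is $\ov\rho$.
\end{proof}

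\section{A closer look at the Frey Motive at $2$}\label{sec:two}

We shall compute the cohomology in \eqref{eqn:H} in two ways, integrating first
over $(x_1,x_2)$ or first over $(x_3,x_4)$. For the product map
$\Gm^2 \rightarrow \Gm$, put
\[
\cA=R^1\mathrm{mult}_!\,[(1-x_1)^2(1-x_2)^2], \qquad
\cB=R^1\mathrm{mult}_!\,[(1-x_3)(1-x_4)] .
\]
The other direct images vanish, with coefficients in $\OO$ or in $k$, because
the fibres are affine curves on which the Kummer sheaves are non-trivial. For
$x \ne 0$, $1$, the stalk $\cA_x$ is $H^1$ of the elliptic curve
\[
A_x \; : \; Y^2=X(1-X)(X-x),
\]
which over $\Q(i)$ is the Legendre curve. The next lemma is a form of Gauss's
quadratic transformation.

\begin{lem}\label{lem:quadratic}
Over $\Q(i)$, and away from $x=0$, $1/2$, $1$, the pull-back of $\cB$ along
$y=4x(1-x)$ is isomorphic to $\cA$.
\end{lem}
\begin{proof}
On the fibre $x_3x_4=y$, the function $w=(1-x_3)(1-x_4)$ is a finite map of
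degree $2$ to $\mathbb{A}^1$, with discriminant
$D(w)=w^2-2(1+y)w+(1-y)^2$. The sheaf $[w]$ on $\mathbb{A}^1$ has no compactly
supported cohomology. Hence $\cB_y=H^1_c(\mathbb{A}^1,[wD(w)^2])$. This is a
direct summand of rank two in $H^1$ of the genus $2$ curve $V^2=U\,D(U^2)$.

Let $d=1-2x$, so that $d^2=1-y$. The functions $U_1=U+d^2/U$ and
$V_\pm=V(U\pm d)/U^2$ satisfy
\[
V_\pm^2=(U_1\pm 2d)(U_1^2-4).
\]
These two elliptic quotients split the Jacobian up to an isogeny of degree $4$.
The substitution $U_1=\pm(4X-2)$ shows that both are isomorphic to $A_x$ over
$\Q(i)$. So the pull-back of $\cB$ is a direct summand of rank two in
$\cA\oplus\cA$. The only endomorphisms of $\cA$ are the scalars, and the lemma
follows.
\end{proof}

Let $C$ be the elliptic curve $Y^2=X^3+X$, and let $\Gamma$ be the group of
order $4$ generated by $(X,Y)\mapsto(-X,iY)$. The curve has potentially good
supersingular reduction at $2$. Fix a finite Galois extension $M_0/\Q_2$ such
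that
\begin{itemize}
\item $M_0$ contains all fourth roots of all elements of the completions of $K$
above $2$;
\item over $M_0$, the curve $C$ has rational $3$-torsion and good reduction,
and the Frobenius endomorphism of the reduction is an integer.
\end{itemize}
Let $M$ be any fixed finite extension of $M_0$. In this section $\ord$ is the
valuation with $\ord(2)=1$, and $u \approx u'$ means $\ord(u/u'-1)>0$. We use
the \'etale cohomology of analytic spaces over $M$, always after base change to
a completed algebraic closure. For the comparison theorems, the K\"unneth
formula and Poincar\'e duality see \citet[Section 7]{Berkovich}.

\begin{lem}\label{lem:Tate}
Let $x_0 \in M^\times$ with $\ord(x_0)>4$. On the disc $x \approx x_0$, the
sheaf $\ov{\cA}$ is constant, with value the $G_M$-module $\ov{\cA}_{x_0}$.
This module is an extension of $\ov\epsilon^{-1}$ by $1$. It is unramified if
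and only if $\ell$ divides the normalized valuation of $x_0/16$ in $M$.
\end{lem}
\begin{proof}
The Legendre curve has $c_4=16(1-x+x^2)$, $c_6=32(1+x)(2-x)(1-2x)$ and
$1/j \approx (x/16)^2$. As $i \in M$, the function $-c_4/c_6$ is a square on
$\ord(x)>4$. So on this punctured disc $A_x$ is a Tate curve, with parameter
$q(x)\approx(x/16)^2$. Its $\ell$-torsion is the Kummer extension attached to
$q(x)$. On $x \approx x_0$ the function $q(x)/q(x_0)$ has an $\ell$-th root,
given by the binomial series, since $\ell$ is odd.
\end{proof}

The next lemma locates the cohomology of $C$.

\begin{lem}\label{lem:core}
There is a $\Gamma$-stable open subspace $C^\circ$ of $C^{\mathrm{an}}$, whose
complement is a closed disc, and on which
\[
X^2 \approx 1, \qquad X^2+1 \approx 2 .
\]
\end{lem}
\begin{proof}
Let $X_0$ be the abscissa of a point of order $3$. Then $3X_0^4+6X_0^2-1=0$, so
$X_0^2+1=\pm2/\sqrt3 \approx 2$. Let $C^\circ$ be the locus
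$\ord(X-X_0)>1/2$. There we also have $\ord(X+X_0)>1/2$. So $C^\circ$ is
$\Gamma$-stable, and $\ord(X^2-X_0^2)>1$ on it. This gives both estimates.

The discriminant of $C$ has valuation $6$, and points of order $3$ are integral
on a Weierstrass model with good reduction. So there is such a model whose
abscissa is $X_1=(X-X_0)/u^2$, with $\ord(u^2)=1$. The complement of $C^\circ$
is the locus $\ord(X_1)\le-1/2$, together with the origin. This is a closed
disc in the formal group.
\end{proof}

\begin{lem}\label{lem:summand}
Let $\psi$ be a character of $\Gamma\times\Gamma$ that is faithful on each
factor. Let $\cF$ be a $\Gamma\times\Gamma$-equivariant constructible $k$-sheaf
on $C\times C$ over $M$. Suppose that its restriction to
$\Omega=C^\circ\times C^\circ$ is equivariantly constant, with value a
$G_M$-module $P$. Then $P\otimes\ov\epsilon^{-1}$ is a direct summand of the
$G_M$-module $H^2(C\times C,\cF)^\psi$.
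\end{lem}
\begin{proof}
A closed disc has the cohomology of a point. So
$H^*_c(C^\circ,k)\rightarrow H^*(C,k)$ is an isomorphism on the eigenspaces of
the non-trivial characters of $\Gamma$. By the K\"unneth formula and duality,
both maps in
\[
H^2_c(\Omega,k)^\psi \rightarrow H^2(C\times C,k)^\psi \rightarrow
H^2(\Omega,k)^\psi
\]
are isomorphisms. The middle term is the tensor product of two lines in
$H^1(C,k)$. By the choice of $M_0$, the group $G_M$ acts on $H^1(C,k)$ by
scalars, so the middle term is $\det H^1(C,k)=\ov\epsilon^{-1}$. Tensoring with
$P$, we see that the natural map
$H^2_c(\Omega,\cF)^\psi \rightarrow H^2(\Omega,\cF)^\psi$ is an isomorphism
between two copies of $P\otimes\ov\epsilon^{-1}$. It factors through
$H^2(C\times C,\cF)^\psi$.
\end{proof}

\begin{prop}\label{prop:two}
We have
\[
\ov\rho\vert_{G_M} \cong \ov\epsilon^{-1}\oplus\ov\epsilon^{-2}\oplus R,
\]
where $R$ is a ramified extension of $\ov\epsilon^{-2}$ by $\ov\epsilon^{-1}$.
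\end{prop}
\begin{proof}
As $\mu$ is a square in $M$, we have $\ov\rho\vert_{G_M}\cong\ov{\cH}_t$. By
(b), $\mu$ is a unit of $M$. Since
\[
\frac{t}{4}=-\frac1\mu\left(\frac{1-\mu}{4}\right)^2 ,
\]
the normalized valuation of $t/4$ is a positive multiple of $\ell$. As $\ell$
is large, that of $t/64$ is positive and prime to $\ell$.

Integrating first over $x_1$, $x_2$ gives
\[
\ov{\cH}_t=H^2_c\left(\Gm^2,\;[x_3(1-x_3)\,x_4(1-x_4)]\otimes
\ov{\cA}_{t/x_3x_4}\right).
\]
The covering $g^4=x(1-x)$ is an open subset of $C$, by way of
\[
x=\frac{X^2}{X^2+1}, \qquad g=\frac{X}{Y},
\]
and its group is $\Gamma$. Thus $\ov{\cH}_t=H^2(C\times C,\cF)^\psi$, where
$\psi$ is faithful on each factor and $\cF$ is the extension by zero of the
pull-back of $\ov{\cA}$ along the invariant function $t/x_3x_4$. By
Lemma~\ref{lem:core} we have $x_3\approx x_4\approx 1/2$ on $\Omega$, so
$t/x_3x_4\approx 4t$ there. Lemmas~\ref{lem:Tate} and~\ref{lem:summand} show
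that $\ov{\cA}_{4t}\otimes\ov\epsilon^{-1}$ is a direct summand of
$\ov{\cH}_t$. It is unramified, since $4t/16=t/4$. As $\ov\epsilon \ne 1$ on
$G_M$ for large $\ell$, it is isomorphic to
$\ov\epsilon^{-1}\oplus\ov\epsilon^{-2}$.

Next we integrate first over $x_3$, $x_4$. Since $x_3x_4=t/x_1x_2$ and $t$ is a
fourth power in $M$,
\[
\ov{\cH}_t=H^2_c\left(\Gm^2,\;
\left[\frac{(1-x_1)^2}{x_1}\cdot\frac{(1-x_2)^2}{x_2}\right]\otimes
\ov{\cB}_{t/x_1x_2}\right).
\]
The covering $g^4=(1-x)^2/x$ is again an open subset of $C$, by way of $x=-X^2$
and $g=(-1)^{1/4}Y/X$. This time $t/x_1x_2\approx t$ on $\Omega$. On the disc
$y \approx t$, the equation $y=4x(1-x)$ has an analytic solution
$x=y/4+(y/4)^2+\cdots$, which satisfies $x \approx t/4$. By
Lemmas~\ref{lem:quadratic}, \ref{lem:Tate} and~\ref{lem:summand}, the module
$R=\ov{\cA}_{t/4}\otimes\ov\epsilon^{-1}$ is also a direct summand of
$\ov{\cH}_t$. It is ramified, since $(t/4)/16=t/64$, and is therefore
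indecomposable. As $\ov{\cH}_t$ has dimension $4$, the Krull--Schmidt theorem
completes the proof.
\end{proof}

\section{Lifts with little monodromy}\label{sec:lifting}

We now choose the field $F$ of Theorem~\ref{thm:2}. Take a totally real
extension of $K$ whose completions above $2$ all contain $M_0$. Adjoin to it
$i$ and an imaginary quadratic field in which every prime of $S$ splits, and
call the result $F$. If $F^+$ is its maximal real subfield, then $F/F^+$ is
split above $S$ and unramified at all finite primes. From now on $\ov\rho$
denotes the representation of $G_F$ over $\ov{\F}_\ell$. Fix a prime
$\mP \mid 2$ of $F$, and write $Q=\norm(\mP)$.

Let $c \in G_{F^+}$ be a complex conjugation. We call a representation $r$ of
$G_F$ \textbf{polarized}, with multiplier $\nu$, if it carries a perfect
symmetric pairing such that
\[
\langle r(\gamma)u,r(c\gamma c)u'\rangle=\nu(\gamma)\langle u,u'\rangle
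\qquad (\gamma \in G_F),
\]
where $\nu$ is a character of $G_{F^+}$ equal to $-1$ on all complex
conjugations. (\citet[Section 2.1]{BLGGT} call this totally odd and polarized.)
The pairing amounts to an extension of $r$ to a homomorphism from $G_{F^+}$ to
the group $\mathcal{G}_n$ of \citet{CHT}, and local lifts are understood in
this sense. We call $r$ \textbf{automorphic} if it is attached to a regular
algebraic, polarizable, cuspidal automorphic representation $\Pi$ of
$\GL_n(\mathbb{A}_F)$, and \textbf{potentially automorphic} if it becomes
automorphic over some finite CM extension.

We need two deep results. The first is due to
\citet[Theorems 4.3.1 and 4.5.1, and Lemma 1.4.3]{BLGGT}. They suppose that the
primes in $\Sigma$ split in $F$. That hypothesis is needed only for the lower
bound on the dimension of the global deformation ring, since finiteness of the
ring may be proved over an extension field. The lower bound is proved without
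it by \citet[Section 5]{BG}.

\begin{thm}[Barnet-Lamb, Gee, Geraghty and Taylor; Bellovin and Gee]
\label{thm:lift}
Let $\ell \ge 2(n+1)$ be unramified in $F$. Let
$\ov r:G_F\rightarrow\GL_n(\ov{\F}_\ell)$ be polarized and irreducible on
$G_{F(\zeta_\ell)}$, and let $\nu$ be a de Rham lift of its multiplier. Let
$\Sigma$ be a finite set of primes of $F^+$, containing those above $\ell$ and
those where $\ov r$ or $\nu$ ramifies. At each prime in $\Sigma$ choose an
irreducible component of the space of local lifts with multiplier $\nu$. Above
$\ell$ take the space of crystalline lifts with given distinct weights in the
Fontaine--Laffaille range. Then $\ov r$ has a polarized lift $r$, with
multiplier $\nu$, which is unramified outside $\Sigma$ and lies on the chosen
components. This lift is potentially automorphic.
\end{thm}

The second completes the work of many authors on local-global compatibility;
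see \citet{Car1,Car2}.

\begin{thm}[Caraiani]\label{thm:purity}
Let $r$ be automorphic, attached to $\Pi$. At every finite prime, the
Frobenius-semisimple Weil--Deligne representation of $r$ corresponds to the
local component of $\Pi$, and is pure.
\end{thm}

If the multiplier is $\epsilon^{-w}$ times a character of finite order, purity
says the following. For each $j \ge 0$, the $j$-th power of the monodromy
operator $N$ maps the part of Frobenius weight $w+j$ isomorphically onto the
part of weight $w-j$.

When inertia at $\mP$ acts unipotently on a representation $\ov r$, we write
$N(\ov r)$ for the logarithm of the image of a generator of tame inertia.
Proposition~\ref{prop:two} shows that
\begin{equation}\label{eqn:rank}
\rank N(\ov\rho)=1 .
\end{equation}

\begin{prop}\label{prop:lift}
Let $n \in \{2,4\}$ and $w \in \{3,6\}$. Let
$\ov r:G_F\rightarrow\GL_n(\ov{\F}_\ell)$ be irreducible, and suppose that
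\begin{enumerate}
\item[(i)] $\ov r$ is polarized, and its multiplier is $\ov\epsilon^{-w}$ times
a character unramified outside $S$;
\item[(ii)] $\ov r$ is unramified outside $S\cup\{\ell\}$ and tamely ramified
above $S$;
\item[(iii)] above $\ell$, it is Fontaine--Laffaille with distinct weights in
$[0,6]$;
\item[(iv)] inertia at $\mP$ acts unipotently, and $\Frob_\mP$ has eigenvalues
$Q^{a_1},\dotsc,Q^{a_n}$ with integers $0\le a_h\le 6$;
\item[(v)] $\rank N(\ov r)^j<\#\{h : 2a_h=w+j\}$ for some $j \ge 1$.
\end{enumerate}
If $\ell$ is large, then $\ov r$ has a polarized lift which is potentially
automorphic and is not automorphic.
\end{prop}
\begin{proof}
Suppose $\ov r$ is reducible on $G_{F(\zeta_\ell)}$. Then
$\ov r\cong\ov r\otimes\kappa$ for a non-trivial character $\kappa$ of
$\Gal(F(\zeta_\ell)/F)$, and $\kappa^n=1$. As $\kappa$ occurs in $\ad\ov r$, it
is Fontaine--Laffaille with weights in $[-6,6]$. For large $\ell$ the relation
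$\kappa^n=1$ forces these weights to vanish. So $\kappa$ is unramified above
$\ell$, which is impossible. Thus $\ov r$ is irreducible on
$G_{F(\zeta_\ell)}$.

We apply Theorem~\ref{thm:lift}, with $\Sigma$ the set of primes above
$S\cup\{\ell\}$, and with $\nu$ equal to $\epsilon^{-w}$ times a Teichm\"uller
lift. The primes above $S$ split in $F/F^+$. At these we choose the component
of minimally ramified lifts \citep[Section 2.4.4]{CHT}. At $\mP$, inertia acts
unipotently on such a lift, with the same Jordan type as on $\ov r$.

Above $\ell$ we choose Fontaine--Laffaille lifts. These exist whether or not
the prime splits in $F/F^+$. Indeed a Fontaine--Laffaille module consists of a
filtered space for each embedding $\tau$ of $F$, together with an isomorphism
from its associated graded space to the space at the next embedding. The
polarization says that the data at $\tau c$ are dual to those at $\tau$, up to
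the twist by $\nu$. Since $\tau c\ne\tau$, we may lift the data at one member of
each pair arbitrarily, and define the rest by duality.

We obtain a potentially automorphic lift $r$. Suppose it is automorphic,
attached to $\Pi$. The representation $r$ is crystalline above $\ell$, tame
above $S$, and unramified elsewhere. By Theorem~\ref{thm:purity}, the conductor
of $\Pi$ divides the fourth power of the product of the primes above $S$. By
(iii), there are finitely many possibilities for its infinitesimal character,
and hence also for its central character. So $\Pi$ belongs to a finite set that
is independent of $\ell$.

The eigenvalues of $r(\Frob_\mP)$ therefore belong to a fixed finite set of
algebraic numbers. They are congruent to $Q^{a_1},\dotsc,Q^{a_n}$ modulo a
prime above $\ell$. As $\ell$ is large, they are equal to these numbers. Purity
now gives $\rank N^j\ge\#\{h : 2a_h=w+j\}$. But
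$\rank N^j=\rank N(\ov r)^j$, and this contradicts (v).
\end{proof}

\section{The constituents of $\ov\rho$}\label{sec:constituents}

The following is an adaptation of the familiar argument with isogeny
characters.

\begin{lem}\label{lem:det}
Let $L$ be $F$ or a quadratic extension of $F$ unramified outside $S$. Let
$\ov\sigma$ be a subquotient of $\ov\rho\vert_{G_L}$ of dimension $d$, and let
$n_\tau$ be the sum of its weights at the embedding $\tau$.
\begin{enumerate}
\item[(i)] For every $\tau$ we have $n_\tau+n_{\ov\tau}=3d$, where $\ov\tau$ is
the complex conjugate of $\tau$.
\item[(ii)] At every prime above $2$, the characters $\ov\epsilon^{-1}$ and
$\ov\epsilon^{-2}$ each occur $d/2$ times in $\ov\sigma$. In particular $d$ is
even.
\end{enumerate}
\end{lem}
\begin{proof}
There are finitely many possibilities for $L$, and by Lemma~\ref{lem:FL} there
are finitely many for the tuple $(n_\tau)$. By Lemma~\ref{lem:tame} and
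Proposition~\ref{prop:two}, the character $\chi=(\det\ov\sigma)^2$ is
unramified away from $\ell$. Regard it as a character of ideals prime to
$\ell$. Global reciprocity gives
\begin{equation}\label{eqn:rec}
\chi(\alpha\OO_L)\equiv\prod_\tau\tau(\alpha)^{2n_\tau}
\end{equation}
for all $\alpha \in L^\times$ prime to $\ell$. We shall apply this to finitely
many $\alpha$, chosen independently of $\ell$. In each case the left-hand side
is the reduction of an algebraic number from a fixed finite set. So for large
$\ell$ that number is equal to the right-hand side.

First let $\alpha$ run through a system of fundamental units. We obtain
$\prod_\tau\lvert\tau(\alpha)\rvert^{n_\tau}=1$. By Dirichlet's unit theorem,
$n_\tau+n_{\ov\tau}$ is a constant $\delta$. Hence, for any $\alpha$, the
right-hand side of \eqref{eqn:rec} has absolute value
$\lvert\norm_{L/\Q}(\alpha)\rvert^{\delta}$.

Next let $h$ be the class number of $L$, and let $\alpha$ generate $\fq^h$,
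where $\fq \mid \fq_0$. By Lemma~\ref{lem:tame}(ii), the left-hand side is the
reduction of a number of absolute value $\norm(\fq)^{3dh}$. So $\delta=3d$,
which is (i).

Finally let $\alpha$ generate $\fq^h$, where $\fq \mid 2$. By
Proposition~\ref{prop:two}, the constituents of $\ov\sigma$ at $\fq$ are $d_1$
copies of $\ov\epsilon^{-1}$ and $d_2$ copies of $\ov\epsilon^{-2}$, with
$d_1+d_2=d$. The left-hand side is the reduction of
$\norm(\fq)^{2h(d_1+2d_2)}$. So $2(d_1+2d_2)=3d$, and $d_1=d_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:proof2}

It is enough to find an $\ov r$ that satisfies the hypotheses of
Proposition~\ref{prop:lift}.

\medskip

\noindent\textbf{Case I: $\ov\rho$ is irreducible.}
Take $\ov r=\ov\rho$ and $w=3$. Hypotheses (i)--(iv) hold by
Lemmas~\ref{lem:pairing}--\ref{lem:FL} and Proposition~\ref{prop:two}, with
exponents $1,1,2,2$. By \eqref{eqn:rank}, hypothesis (v) holds with $j=1$.

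\medskip

Suppose from now on that $\ov\rho$ is reducible. By Lemma~\ref{lem:det} it has
two constituents, both of dimension $2$, and $\Frob_\mP$ has eigenvalues $Q$,
$Q^2$ on each. Let $\ov\sigma$ be an irreducible subrepresentation. Its
orthogonal complement $\ov\sigma^\perp$ for the pairing of
Lemma~\ref{lem:pairing} is stable under $G_F$. So $\ov\sigma\cap\ov\sigma^\perp$
is either $0$ or $\ov\sigma$.

\medskip

\noindent\textbf{Case II: $\ov\rho=\ov\sigma\oplus\ov\sigma^\perp$.}
Both summands are polarized, with multiplier $\ov\epsilon^{-3}$. By
\eqref{eqn:rank}, one of them is unramified at $\mP$, and we take this one for
$\ov r$. The hypotheses hold with $w=3$, exponents $1,2$, and $j=1$.

\medskip

\noindent\textbf{Case III: $\ov\sigma=\ov\sigma^\perp$.}
Write $\ov\sigma^c(\gamma)=\ov\sigma(c\gamma c)$. The pairing gives
\begin{equation}\label{eqn:dual}
\ov\rho/\ov\sigma\cong(\ov\sigma^c)^\vee\otimes\ov\epsilon^{-3}.
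\end{equation}
Here $\ov\sigma$ is not polarized by the pairing, and we take instead
\[
\ov r=\ov\sigma\otimes\ov\sigma^c, \qquad w=6 .
\]
Hypothesis (ii) is clear.

Let $H_\tau$ be the set of weights of $\ov\sigma$ at $\tau$, with sum $n_\tau$.
By \eqref{eqn:dual}, the complement of $H_\tau$ in $\{0,1,2,3\}$ is
$3-H_{\ov\tau}$. Taking sums gives $n_\tau=n_{\ov\tau}$, and so $n_\tau=3$ by
Lemma~\ref{lem:det}(i). Hence one of $H_\tau$, $H_{\ov\tau}$ is $\{0,3\}$ and
the other is $\{1,2\}$. The weights of $\ov r$ are therefore $\{1,2,4,5\}$,
which proves (iii).

If $\omega$ is a non-zero alternating form on the space of $\ov\sigma$, then
\[
\langle u_1\otimes u_2,\,u_1'\otimes u_2'\rangle
=\omega(u_1,u_2')\,\omega(u_2,u_1')
\]
is a perfect symmetric pairing on the space of $\ov r$. It transforms under
$G_F$ by $\det\ov\sigma\cdot\det\ov\sigma^c$. Composing $\det\ov\sigma$ with the
transfer extends this character to $G_{F^+}$, with value $1$ on all complex
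conjugations. We multiply the extension by the quadratic character of $F/F^+$
to obtain the multiplier. Since $n_\tau=3$ for all $\tau$, the character
$\ov\epsilon^{3}\det\ov\sigma$ is unramified outside $S$. This proves (i).

Hypothesis (iv) holds with exponents $2,3,3,4$. By \eqref{eqn:rank} and
\eqref{eqn:dual}, at most one of $\ov\sigma$, $\ov\sigma^c$ is ramified at
$\mP$. Hence $N(\ov r)^2=0$, and (v) holds with $j=2$.

It remains to show that $\ov r$ is irreducible. As $\ell$ is large, $\ov r$,
$\ad\ov\sigma$ and $\ad\ov\sigma^c$ are semisimple \citep{Serre}. The
endomorphisms of $\ov r$ correspond to the homomorphisms
$\ad\ov\sigma\rightarrow\ad\ov\sigma^c$. So if $\ov r$ is reducible, then
$\ad^0\ov\sigma$ and $\ad^0\ov\sigma^c$ have a common constituent $\kappa$. At
each $\tau$, one of these two representations has weights $\{-3,0,3\}$ and the
other has weights $\{-1,0,1\}$. Thus $\kappa$ is a character all of whose
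weights are $0$, and it is unramified outside $S$. By Schur's lemma
$\kappa\ne1$ and $\ov\sigma\cong\ov\sigma\otimes\kappa$. So $\kappa$ is
quadratic, and $\ov\sigma$ is a sum of two characters over the field that it
cuts out. This contradicts Lemma~\ref{lem:det}(ii), and completes the proof of
Theorem~\ref{thm:2}.

\section{Proof of Theorem~\ref{thm:1} and Corollary~\ref{cor:finite}}

Let $C_p$ be the constant of Theorem~\ref{thm:2} for $K=\Q(\zeta_p)^+$ and
$S=\{2,p\}$. Suppose $\ell>C_p$ is prime and \eqref{eqn:one} has a non-trivial
primitive solution with $x$ even. Then Lemma~\ref{lem:descent} and
Theorem~\ref{thm:2} produce a counterexample to the Descent Conjecture. This
proves the first assertion of Theorem~\ref{thm:1}.

In a primitive solution of \eqref{eqn:main}, one of $x$, $y$ is even, for
otherwise $z^p\equiv2\pmod 4$. By symmetry we may suppose that it is $x$. Then
$(x,y^m,z)$ is a solution of \eqref{eqn:one}, and the second assertion follows.

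For the corollary, suppose again that $x$ is even, and let $\ell_0$ be a prime
factor of $\ell$. By Theorem~\ref{thm:1} we have $\ell_0\le C_p$. Now
$(x^{\ell/\ell_0},y^m,z)$ is a primitive solution of the generalized Fermat
equation of signature $(2\ell_0,2,p)$, and
\[
\frac1{2\ell_0}+\frac12+\frac1p\le\frac14+\frac12+\frac15<1 .
\]
By the theorem of \citet{DG} there are finitely many such solutions for each
$\ell_0$. This completes the proof.

\medskip

\noindent\textbf{Remarks.}
\begin{itemize}
\item The constants obtained here are ineffective, because
Lemma~\ref{lem:good} appeals to the finiteness theorem of \citet{FLS}.
\item Automorphy over $F$ is used in Proposition~\ref{prop:lift} only to place
the lift in a finite set. For Theorem~\ref{thm:1} it would be enough to know
that these lifts become automorphic over a single CM field that is independent
of $\ell$. The potential automorphy theorem gives a field that depends on the
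solution, and this dependence is all that separates Theorem~\ref{thm:1} from an
unconditional statement.
\end{itemize}

\end{document}
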